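# Attainable decoherence of Hamiltonian ensembles without variable separation and in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

Averaging over a random, time-independent Hamiltonian produces decoherence. For a qubit, the resulting master equations have been derived for four symmetry types, assuming that the strength and direction of the disorder are independent. Here we remove this assumption and solve the inverse problem. A qubit dynamics comes from a Hamiltonian ensemble exactly when one explicit $4\times4$ matrix function is positive definite, and all possible symmetries fall into ten classes. In arbitrary dimension, we determine the cone of all initial generators that static disorder can produce. Every twice continuously differentiable unital dynamics whose initial generator is interior to this cone is reproduced exactly for a positive time. For qubit depolarization at rate $\kappa$, the longest such time is $4/\kappa$. We also classify the Markovian semigroups that are reproduced for all times. They are pure dephasings whose rates form an $\ell_1$ metric, and recognizing them is NP-hard.

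## 1. Introduction

A quantum system loses coherence when it becomes correlated with degrees of freedom that are not observed [1]. If these have no memory, the possible evolutions are completely known: they are the semigroups of Gorini, Kossakowski, Sudarshan and Lindblad [2].

Static disorder is a second source of decoherence. A Hamiltonian is drawn at random in each run of an experiment, and the evolved state is averaged over the runs [3]. Such a Hamiltonian ensemble (HE) also serves as a classical model of an open system, and the absence of a simulating HE is used as a witness of nonclassicality [4–6]. It is therefore important to know which dynamics an HE can produce.

Earlier work answers this question within restricted families. Qubit pure dephasing reduces to Bochner's theorem [4], and Cauchy disorder gives a dephasing semigroup [3]. Quasi-distributions have been retrieved for pure dephasing in higher dimensions [5] and expanded in spherical harmonics for qubits [6]. Exact maps are known for a periodic matrix with a random amplitude [8]. The closest work is that of Chen [7], who treats non-commuting qubit ensembles with a separable density $P(\omega)\Theta(\theta,\phi)$ and derives master equations for four symmetry types. That paper points to correlated coordinates, and to identifying the attainable dynamics, as further problems. The semigroups generated by *time-dependent* classical noise were classified by Kümmerer and Maassen [9], but their result does not decide the static case.

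Here we characterize all attainable qubit dynamics (Theorem 1) and all of their symmetry classes (Theorem 2). We then pass to arbitrary dimension and find all attainable initial generators (Theorem 3). The initial generator decides exact attainability at short times, except on the boundary of an explicit cone (Theorem 4). Finally, we classify the semigroups that remain attainable forever (Theorem 5). The longer proofs are given in Methods.

## 2. Hamiltonian ensemble without variable separation

An HE is any Borel probability distribution of Hermitian $d\times d$ matrices $H$, with $d\ge2$. Its dynamics is

$$
\mathcal E_t(\rho)=\mathbb E\big[e^{-iHt}\rho\,e^{iHt}\big].
$$

We may take $H$ traceless. A *unital dynamics* is a continuous family of unital, trace-preserving and Hermiticity-preserving linear maps that starts at the identity. It is *attainable* on a time interval if a single HE reproduces it throughout that interval.

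For a qubit, write $H=\vec\lambda\cdot\vec\sigma/2$ with $\vec\lambda=\omega n$ and $|n|=1$. A unital qubit dynamics acts on Bloch vectors by a real $3\times3$ matrix, which can be written uniquely as

$$
R(t)=\big[1-\operatorname{tr}A(t)\big]I+A(t)+[v(t)]_\times . \tag{1}
$$

Here $A$ is symmetric and $[v]_\times r=v\times r$. For an HE, the Rodrigues rotation formula gives

$$
A(t)=\mathbb E\big[(1-\cos\omega t)\,nn^T\big],\qquad v(t)=\mathbb E\big[\sin\omega t\;n\big]. \tag{2}
$$

Extend $A$ evenly and $v$ oddly to negative times. For a real symmetric matrix $C$, define

$$
G_C(t)=\begin{pmatrix}1-\operatorname{tr}A(t)& i\,v(t)^T\\ i\,v(t)& C-A(t)\end{pmatrix}.
$$

We call $G_C$ positive definite if every finite block matrix $[G_C(t_j-t_k)]_{jk}$ is positive semidefinite.

**Theorem 1.** *For a unital qubit dynamics, the following are equivalent.*

*(a) It is attainable on $[0,\infty)$.*

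*(b) $G_C$ is positive definite for some real symmetric $C$ with $\operatorname{tr}C=1$.*

*(c) There are a probability measure $\mu$ on $\mathbb R$, a measurable real vector $m(\omega)$ and a measurable real symmetric matrix $W(\omega)$, with $\operatorname{tr}W=1$ and $W\succeq mm^T$, such that*

$$
A(t)=\int(1-\cos\omega t)\,W\,d\mu,\qquad v(t)=\int\sin\omega t\;m\,d\mu .
$$

*When these hold, the long-time average $\bar A$ of $A$ exists, and $C=\bar A+\frac13(1-\operatorname{tr}\bar A)I$ works in (b). The ensemble can be chosen with at most six directions $n$ for each $\omega$.*

The test in (b) thus involves only the given dynamics. The separable ensembles of Ref. [7] correspond to directional moments $m$ and $W$ that are independent of $\omega>0$.

As an example, let $R=\operatorname{diag}(f_1,f_2,f_3)$. Then $G_C$ is diagonal for the stated $C$, and its first entry is the sum of the other three. The dynamics is therefore attainable exactly when

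$$
\tfrac12\big[1+f_j(t)-f_k(t)-f_l(t)\big]=c_j\big[1-\varphi_j(t)\big],\qquad\{j,k,l\}=\{1,2,3\},
$$

for some probabilities $c_j$ summing to one and some real characteristic functions $\varphi_j$. Variable separation forces these three functions of time to be proportional, whereas in general the $\varphi_j$ can be chosen independently. For $R=w(t)I$, the condition says that $(3w-1)/2$ is a characteristic function. This recovers the Kubo–Toyabe form [10] that appears in the spherical case of Ref. [7].

## 3. Arbitrary symmetry

Wherever $R$ is differentiable and invertible, the standard inversion of the dynamical map [3] gives

$$
\dot\rho=-\frac i2[h\cdot\vec\sigma,\rho]+\frac12\sum_{j,k}K_{jk}\Big(\sigma_j\rho\sigma_k-\frac12\{\sigma_k\sigma_j,\rho\}\Big). \tag{3}
$$

With $K$ real and symmetric, this equation acts on Bloch vectors as $[h]_\times+K-(\operatorname{tr}K)I$. Hence $[h]_\times$ is the antisymmetric part of $\dot RR^{-1}$. If $M$ is the symmetric part, then $K=M-\frac12(\operatorname{tr}M)I$.

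Let a closed subgroup $\mathsf G\subset O(3)$ act on $\vec\lambda$.

**Theorem 2.** *A qubit dynamics is attainable on $[0,\infty)$ by a $\mathsf G$-invariant HE exactly when it satisfies Theorem 1 and*

$$
gv(t)=v(t),\qquad gA(t)g^T=A(t)\qquad\text{for all }g\in\mathsf G .
$$

*Up to a choice of axes, these constraints take one of the ten forms below.*

| $A$ | $v$ | Example groups | Components |
|---|---|---|---|
| $aI$ | $0$ | $O(3)$*, cubic, icosahedral | 1 |
| $\operatorname{diag}(a,a,c)$ | $0$ | $D_{\infty h}$*, $D_3$ | 2 |
| $\operatorname{diag}(a,a,c)$ | along $z$ | $C_{\infty v}$*, $C_3$ | 3 |
| diagonal | $0$ | $D_{2h}$ | 3 |
| diagonal | along $z$ | $C_{2v}$* | 4 |
| $A_{xz}=A_{yz}=0$ | $0$ | $C_{2h}$ | 4 |
| $A_{xz}=A_{yz}=0$ | along $z$ | $C_2$ | 5 |
| $A_{xz}=A_{yz}=0$ | in the $x$-$y$ plane | $C_s$ | 6 |
| arbitrary | $0$ | $C_i$ | 6 |
| arbitrary | arbitrary | trivial | 9 |

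Asterisks mark the groups whose separable ensembles are treated in Ref. [7].

*Proof.* By Eq. (2), replacing $\vec\lambda$ with $g\vec\lambda$ sends $(A,v)$ to $(gAg^T,gv)$. This proves necessity, and averaging an ensemble over Haar-random $g$ proves sufficiency.

The list follows from the invariant-tensor counting familiar in crystal physics [11]. Decompose $\mathbb R^3$ into irreducible real representations. On each summand, an invariant symmetric matrix is scalar.

- A single summand gives row 1.
- Dimensions $2+1$ give row 3 if the line is fixed pointwise, and row 2 otherwise.
- Three distinct characters give row 5 if one is trivial, and row 4 otherwise.
- Exactly two equal characters give row 8 if that pair is trivial, row 7 if the third is trivial, and row 6 otherwise.
- Three equal characters give row 10 if they are trivial, and row 9 otherwise. ∎

Dropping variable separation also changes which terms appear in Eq. (3). In Ref. [7], an effective level spacing requires a nonzero first directional moment. Consider instead a bounded distribution invariant under $\vec\lambda\to-\vec\lambda$, so that all first moments vanish. Then $R=I+t^2R_2+t^4R_4+O(t^6)$ is symmetric, and

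$$
[h]_\times=\tfrac12[\dot R,R^{-1}]=t^5[R_2,R_4]+O(t^7)
=-\frac{t^5}{48}\Big[\mathbb E\,\vec\lambda\vec\lambda^T,\ \mathbb E\,|\vec\lambda|^2\vec\lambda\vec\lambda^T\Big]+O(t^7).
$$

This commutator vanishes for separable distributions. It is nonzero for an equal mixture of $\pm\omega_1n_1$ and $\pm\omega_2n_2$ when $0<\omega_1<\omega_2$ and the axes are neither parallel nor orthogonal. Correlation between strength and direction can therefore generate an effective Hamiltonian by itself.

## 4. Initial generators in arbitrary dimension

Write $\operatorname{ad}_X=[X,\cdot\,]$. For a Hermitian $X=\sum_jx_jP_j$ with spectral projectors $P_j$, set

$$
f(\operatorname{ad}_X)\rho=\sum_{j,k}f(x_j-x_k)P_j\rho P_k .
$$

The relevant function is the exponent of the totally skewed 1-stable law [12],

$$
\psi(x)=|x|-\frac{2i}{\pi}x\ln|x|,\qquad\psi(0)=0 .
$$

It obeys

$$
\psi(cx)=c\,\psi(x)-\frac{2i}{\pi}(c\ln c)\,x\qquad(c>0). \tag{4}
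$$

**Theorem 3.** *A linear map $L$ is the right derivative at $t=0$ of the dynamics of some HE exactly when*

$$
L=-i\operatorname{ad}_{H_0}-\sum_{a=1}^N\psi(\operatorname{ad}_{X_a}),\qquad\sum_{a=1}^NX_a=0, \tag{5}
$$

*for Hermitian matrices $H_0,X_1,\dots,X_N$. The HE can be chosen so that its dynamics is smooth on $[0,\infty)$.*

By Eq. (4), these maps form a convex cone $\mathcal K_d$. It lies in the real vector space $\mathcal V_d$ of Hermiticity-preserving maps that annihilate $I$ and have traceless output.

To interpret Eq. (5), order the eigenvalues of $X$ increasingly. Then

$$
|\operatorname{ad}_X|=\sum_l(x_{l+1}-x_l)\operatorname{ad}^2_{\Pi_l},\qquad\Pi_l=\sum_{j>l}P_j .
$$

Also, the pair $\pm X/2$ contributes exactly $-|\operatorname{ad}_X|$ to $L$. The elements of $\mathcal K_d$ that are self-adjoint in the Hilbert–Schmidt product are therefore precisely the dissipators whose jump operators are multiples of projectors.

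For a qubit, the logarithmic term is Hamiltonian, and $-\operatorname{ad}_P^2$ with $P=(I+n\cdot\vec\sigma)/2$ has $K=nn^T$. Thus $\mathcal K_2$ consists of all generators (3) with $K\succeq0$. For $d\ge3$ there are further restrictions, as Section 6 shows.

## 5. Finite time windows

Theorem 3 concerns a single derivative. In the interior of the cone, that derivative is all that matters for exact simulation at short times.

**Theorem 4.** *Let $\Phi_t$, $0\le t\le t_0$, be a twice continuously differentiable unital dynamics in dimension $d$.*

*(a) If $\dot\Phi_0\notin\mathcal K_d$, it is not attainable on any $[0,T]$ with $T>0$.*

*(b) If $\dot\Phi_0$ is an interior point of $\mathcal K_d$ in $\mathcal V_d$, it is attainable on some $[0,T]$ with $T>0$.*

*For every $d$ and $\kappa>0$, the depolarizing generator $\rho\mapsto\kappa[(\operatorname{tr}\rho)I/d-\rho]$ is an interior point. For $d=2$, the interior points are the generators with $K\succ0$.*

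Part (b) assumes neither symmetry nor Markovianity. In particular, static disorder reproduces exponential depolarization exactly, for a positive time, in every dimension. For a qubit we can find the longest such time.

**Proposition.** *The dynamics $R(t)=e^{-\kappa t}I$ is attainable on $[0,T]$ if and only if $\kappa T\le4$.*

*Proof.* By Eqs. (1) and (2), any simulating HE satisfies $\mathbb E\cos\omega t=\varphi(t)$ for $|t|\le T$, where

$$
\varphi(t)=\tfrac12\big(3e^{-\kappa|t|}-1\big).
$$

So the kernel $\varphi(t-s)$ must be positive semidefinite on $[0,T]$. Conversely, Krein's extension theorem [13] says that a continuous positive-definite function on $[-T,T]$, equal to one at zero, is the restriction of a characteristic function. Drawing $\omega$ from that law and $n$ independently and uniformly gives the required HE.

For real measures on $[0,T]$, let $\langle\eta,\eta'\rangle=\iint e^{-\kappa|t-s|}d\eta(t)\,d\eta'(s)$, which is a positive semidefinite form. Let $\eta(1)$ denote total mass. The kernel condition reads $\eta(1)^2\le3\langle\eta,\eta\rangle$ for all $\eta$.

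The measure $\nu=\delta_0+\delta_T+\kappa\,ds$ satisfies $\int e^{-\kappa|t-s|}d\nu(s)=2$ on $[0,T]$. Hence $\langle\nu,\eta\rangle=2\eta(1)$ and $\langle\nu,\nu\rangle=2(2+\kappa T)$. The Cauchy–Schwarz inequality gives

$$
\eta(1)^2\le\Big(1+\frac{\kappa T}{2}\Big)\langle\eta,\eta\rangle,
$$

with equality at $\eta=\nu$. The kernel condition is therefore equivalent to $\kappa T\le4$. ∎

Exact simulation can thus continue until the Bloch vector has shrunk by $e^{-4}$. This is far below the long-time value $1/3$ of the isotropic examples in Ref. [7].

## 6. Markovian semigroups at all times

We call $L$ a *pure dephasing* generator if, in some orthonormal basis,

$$
L(|j\rangle\langle k|)=-(\gamma_{jk}+i\omega_{jk})|j\rangle\langle k|,\qquad\gamma_{jj}=\omega_{jj}=0 .
$$

**Theorem 5.** *Let $L$ be a Lindblad generator in dimension $d$.*

*(a) If $L$ is not pure dephasing, then $e^{tL}$ is not attainable on $[0,T]$ for any sufficiently large $T$.*

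*(b) If $L$ is pure dephasing, then attainability on some $[0,T]$ with $T>0$, attainability on $[0,\infty)$, and $L\in\mathcal K_d$ are equivalent. They hold exactly when*

$$
\gamma_{jk}=\sum_a|x_{aj}-x_{ak}|,\qquad
\omega_{jk}=\varepsilon_j-\varepsilon_k-\frac2\pi\sum_a(x_{aj}-x_{ak})\ln|x_{aj}-x_{ak}| \tag{6}
$$

*for finitely many real numbers $\varepsilon_j$ and $x_{aj}$ with $\sum_ax_{aj}=0$ for every $j$.*

*(c) For $d=3$, put $(\gamma_1,\gamma_2,\gamma_3)=(\gamma_{23},\gamma_{31},\gamma_{12})$, $S=\frac12\sum_i\gamma_i$ and $\Omega=\omega_{23}+\omega_{31}+\omega_{12}$. Then Eq. (6) is solvable exactly when $\gamma_i\le S$ for all $i$ and*

$$
|\Omega|\le\frac1\pi\sum_{i=1}^3\Big[\gamma_i\ln\gamma_i-2(S-\gamma_i)\ln(S-\gamma_i)\Big], \tag{7}
$$

*where $0\ln0=0$.*

Suppose that all $\omega_{jk}$ vanish. Then Eq. (6) is solvable exactly when $\gamma$ is an $\ell_1$ metric, with zero distances allowed. For sufficiency, split each coordinate $x_a$ into the pair $\pm x_a/2$. This connects the problem to the classical relation between stable laws and $L^p$ embeddings [14].

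Deciding $\ell_1$ embeddability of rational data is NP-complete [15]. Inputs that do not define a Lindblad generator are never $\ell_1$ metrics, and a positive-semidefiniteness test rejects them in polynomial time. Hence **deciding whether a Lindblad semigroup is attainable is NP-hard**, with $d$ as part of the input.

A simple example is $L=-\kappa\operatorname{ad}_J^2$ with $J=\operatorname{diag}(1,\dots,d)$ and $d\ge3$. This semigroup is produced by classical white noise, so it belongs to the class of Ref. [9]. However,

$$
\gamma_{13}=4\kappa>2\kappa=\gamma_{12}+\gamma_{23}.
$$

No HE reproduces it on any time window, although each of its three-level coherences separately has the exponential decay produced by Cauchy disorder.

Equation (7) also has a probabilistic meaning. It gives all constants that can be the sum of three centred Cauchy variables with scales $\gamma_i$. Chen and Shepp showed that such a constant can be nonzero [16]. For equal scales $\gamma$, Eq. (7) becomes $|\Omega|\le3\gamma\ln2/\pi$, which is the three-variable case of the theorem of Puccetti, Rigo, Wang and Wang [17].

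## 7. Conclusion and discussion

For qubits, we have replaced the separable examples of Ref. [7] by a necessary and sufficient condition that covers every distribution and every symmetry group. The proof also reconstructs an ensemble from the dynamics.

In arbitrary dimension, Eq. (5) plays the role for static disorder that the Lindblad form plays for memoryless environments. A semigroup is attainable for no positive time when its generator lies outside $\mathcal K_d$, and for a positive time when it lies in the interior. It is attainable forever exactly when its generator is a pure dephasing in the cone.

These results have some limits. A dissipative initial generator requires $\mathbb E\|H\|=\infty$, because otherwise $\dot{\mathcal E}_0=-i\operatorname{ad}_{\mathbb EH}$. Theorem 4 does not decide the boundary of $\mathcal K_d$, where these Hamiltonian initial generators lie. Theorem 1 covers that boundary for qubits on $[0,\infty)$, and Theorem 5 covers it for semigroups on $[0,\infty)$. Finally, all statements concern dynamical maps, and they do not address experiments with intermediate control pulses.

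## Methods

### Reconstruction of a qubit ensemble (Theorem 1)

**(a) implies (b).** Choose $n$ uniformly when $\vec\lambda=0$. Multiply the pair $(\omega,n)$ by an independent random sign, which leaves $\vec\lambda$ unchanged. By Eq. (2),

$$
\mathbb E\left[e^{i\omega t}\begin{pmatrix}1\\n\end{pmatrix}\begin{pmatrix}1\\n\end{pmatrix}^{T}\right]=G_C(t),\qquad C=\mathbb E[nn^T].
$$

The left side is a positive-definite function of $t$. Dominated convergence gives $\bar A=\mathbb E[nn^T\mathbf 1_{\omega\ne0}]$, so $C$ has the stated value.

**(b) implies (c).** Bochner's theorem, applied to $z^\dagger G_Cz$ and polarized, gives

$$
G_C(t)=\int e^{i\omega t}\,dM(\omega)
$$

for a unique positive semidefinite matrix measure $M$. Since $G_C^T=G_C$, uniqueness implies $M^T=M$, so $M$ is real. Its upper-left entry $\mu$ is a probability measure.

The trace of the lower block of $G_C$ equals the upper-left entry. By uniqueness, the trace of the lower block of $M$ equals $\mu$. Therefore

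$$
dM=\begin{pmatrix}1&m^T\\m&W\end{pmatrix}d\mu,\qquad\operatorname{tr}W=1,
$$

and positivity is equivalent to $W\succeq mm^T$. Setting $t=0$ gives $C=\int W\,d\mu$. The real part of the lower block and the imaginary part of the off-diagonal block now give (c).

**(c) implies (a).** For each $\omega$, we need a random unit vector with mean $m$ and second moment $W$. Its existence is the known classicality criterion for spin-1 states [18]. We give a measurable construction.

Let $\Sigma=W-mm^T$ and $s=\operatorname{tr}\Sigma=1-|m|^2$. If $s=0$, take $n=m$. Otherwise, let $u_1,u_2,u_3$ be the columns of $\Sigma^{1/2}$. Choose $j$ with probability $|u_j|^2/s$, and put $e=u_j/|u_j|$.

The equation $|m+re|=1$ has roots $r_-<0<r_+$ with $r_+r_-=-s$. Choose $r=r_\pm$ with probability $|r_\mp|/(r_+-r_-)$. Then $r$ has mean zero and variance $s$. Consequently $n=m+re$ has mean $m$ and covariance $\sum_ju_ju_j^T=\Sigma$, and it takes at most six values.

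Draw $\omega$ from $\mu$, then draw this $n$. Equation (2) reproduces $A$ and $v$. ∎

### Derivation of the initial generator (Theorem 3)

We write $\operatorname{Tr}$ for the trace of a superoperator.

**Necessity.** Let $H$ be traceless, with eigenvalues $E_j$, and suppose $\mathcal E_t=\mathrm{id}+tL+o(t)$. For $\frac12\le p<1$ and real $x$,

$$
(ix)^p=\frac{p}{\Gamma(1-p)}\int_0^\infty\frac{1-e^{-ixt}}{t^{1+p}}\,dt
=\cos\frac{\pi p}{2}\Big[|x|^p+i\tau_p\operatorname{sgn}(x)|x|^p\Big],
$$

where $\tau_p=\tan(\pi p/2)$.

We have $\mathrm{id}-\mathcal E_t=O(\min\{t,1\})$. Tonelli's theorem, applied to the real part of its trace, gives $\mathbb E\sum_{j,k}|E_j-E_k|^p<\infty$. Fubini's theorem then yields

$$
\mathbb E(i\operatorname{ad}_H)^p=\frac{p}{\Gamma(1-p)}\int_0^\infty\frac{\mathrm{id}-\mathcal E_t}{t^{1+p}}\,dt\ \longrightarrow\ -L\qquad(p\uparrow1). \tag{8}
$$

Indeed, the prefactor is asymptotic to $1-p$. For any fixed $\delta>0$, the range $t>\delta$ contributes nothing in the limit, while $(1-p)\int_0^\delta t^{-p}dt\to1$.

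Let $\mathbb S$ be the compact set of traceless Hermitian matrices of operator norm one. Define finite measures on $\mathbb S$ by

$$
\int f\,d\nu_p=\cos\frac{\pi p}{2}\;\mathbb E\big[\|H\|^pf(H/\|H\|)\,\mathbf 1_{H\ne0}\big].
$$

Then

$$
\mathbb E(i\operatorname{ad}_H)^p=i\operatorname{ad}_{Y_p}+\int\psi_p(\operatorname{ad}_X)\,d\nu_p(X), \tag{9}
$$

where

$$
Y_p=\tau_p\int X\,d\nu_p,\qquad\psi_p(x)=|x|^p+i\tau_p\big(\operatorname{sgn}(x)|x|^p-x\big).
$$

Odd functions of $\operatorname{ad}_X$ have zero trace, and every $X\in\mathbb S$ has spectral width at least one. So the trace of Eq. (9) is at least $\nu_p(\mathbb S)$. By Eq. (8), these masses stay bounded, and $\nu_p$ converges weakly to some $\nu$ along a sequence $p\uparrow1$.

We have $(1-p)\tau_p\to2/\pi$, and $|x|^p\ln^2|x|$ is bounded uniformly for $|x|\le2$ and $\frac12\le p\le1$. Taylor expansion in $p$ therefore gives $\psi_p\to\psi$ uniformly on $[-2,2]$.

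It follows that $\operatorname{ad}_{Y_p}$ converges along the sequence. Since $Y_p$ is traceless, it converges to some $Y$. Since $\tau_p\to\infty$, this forces $\int X\,d\nu=0$. We obtain

$$
L=-i\operatorname{ad}_Y-\int\psi(\operatorname{ad}_X)\,d\nu,\qquad\int X\,d\nu=0 .
$$

Carathéodory's theorem, applied to the continuous map $X\mapsto(X,\psi(\operatorname{ad}_X))$, replaces $\nu$ by a finitely supported measure with the same two integrals. By Eq. (4), its weights can be absorbed into the matrices at the cost of changing the Hamiltonian term. This gives Eq. (5).

**Sufficiency.** Let $r$ have density $r^{-2}$ on $[1,\infty)$. The series for the exponential integral $E_2$ [19] gives

$$
\mathbb E\,e^{-isr}=1-\frac\pi2\psi(s)+i(\gamma_{\rm E}-1)s+s^2q(s),
$$

where $\gamma_{\rm E}$ is Euler's constant and $q$ is entire.

Put $c=2(N+1)/\pi$. Choose $H$ with equal probabilities among

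$$
(N+1)H_0,\quad crX_1,\quad\dots,\quad crX_N .
$$

Insert $s=ct\operatorname{ad}_{X_a}$ in the series and use Eq. (4). The terms linear in $\operatorname{ad}_{X_a}$, including those containing $t\ln t$, cancel because $\sum_aX_a=0$. What remains for $t\ge0$ is

$$
\mathcal E_t=\mathrm{id}+tL+t^2\mathcal R(t),
$$

with $\mathcal R$ entire. ∎

### Exact simulation on a window (Theorem 4)

Part (a) follows from Theorem 3.

**A spanning set.** For orthogonal projectors $P,Q$ with $PQ=0$, define

$$
\mathcal S_{PQ}\rho=P\rho Q+Q\rho P,\qquad\mathcal A_{PQ}\rho=i(P\rho Q-Q\rho P).
$$

These maps span $\mathcal V_d$. To see this, write $\operatorname{Ad}_U\rho=U\rho U^\dagger$. By the spectral decomposition of $U$, each $\operatorname{Ad}_U-\mathrm{id}$ is a real combination of them. It remains to check that the maps $\operatorname{Ad}_U-\mathrm{id}$ span $\mathcal V_d$, as is known from Ref. [20].

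On traceless matrices, their complex span is a nonzero ideal in the algebra spanned by the $\operatorname{Ad}_U$. The adjoint representation is irreducible, so Burnside's theorem makes this a full matrix algebra, which is simple. The ideal is therefore the whole algebra. All these maps are real in a Hermitian basis, so their real span is $\mathcal V_d$.

**Decomposition of a second-order remainder.** Let $\mathcal G$ consist of the $C^2$ functions $g:[0,\infty)\to\mathbb C$ with $g(0)=g'(0)=0$, extended by $g(-s)=\overline{g(s)}$.

*Lemma. There are Hermitian matrices $Z_1,\dots,Z_B$ with $\|\operatorname{ad}_{Z_b}\|\le2$ such that every $C^2$ curve $\Delta:[0,\infty)\to\mathcal V_d$ with $\Delta(0)=\dot\Delta(0)=0$ can be written as*

$$
\Delta(t)=\sum_bg_b(t\operatorname{ad}_{Z_b}),\qquad g_b\in\mathcal G .
$$

*Proof.* Fix a basis of $\mathcal V_d$ among the maps $\mathcal S_{PQ}$ and $\mathcal A_{PQ}$. It suffices to represent $u(t)$ times each basis element, for real $u\in\mathcal G$, using matrices that do not depend on $u$.

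Since $\operatorname{ad}_P$ has eigenvalues in $\{0,\pm1\}$, we have $u(t\operatorname{ad}_P)=u(t)\operatorname{ad}_P^2$. Therefore

$$
2u(t)\mathcal S_{PQ}=u(t\operatorname{ad}_P)+u(t\operatorname{ad}_Q)-u(t\operatorname{ad}_{P+Q}).
$$

For the other type, define

$$
f(t)=\sum_{k\ge1}2^{k-1}u(2^{-k}t),\qquad t\ge0 .
$$

This series and its first two derivatives converge locally uniformly, and $f(2t)-2f(t)=u(t)$. Let $g\in\mathcal G$ equal $if$ on $[0,\infty)$, so that $g$ is odd. Evaluating on the blocks defined by $P$, $Q$ and $I-P-Q$ gives

$$
g(t\operatorname{ad}_{P-Q})-g(t\operatorname{ad}_P)+g(t\operatorname{ad}_Q)=[f(2t)-2f(t)]\mathcal A_{PQ}=u(t)\mathcal A_{PQ}.
$$

This proves the lemma. ∎

**Proof of (b).** Since $\dot\Phi_0$ is interior, there is $\delta>0$ such that

$$
L_0=\dot\Phi_0+\delta\sum_b|\operatorname{ad}_{Z_b}|\in\mathcal K_d .
$$

Build a preliminary HE as follows.

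- With probability $1/2$, use the smooth ensemble of Theorem 3 with initial generator $2L_0$.
- With probability $1/(2B)$ for each $b$, use $H=\omega Z_b$, where $\omega$ is a centred Cauchy variable of scale $\alpha=2B\delta$.

Branch $b$ has dynamics $e^{-\alpha t|\operatorname{ad}_{Z_b}|}$. The total dynamics $\Psi_t$ is thus smooth for $t\ge0$, and $\dot\Psi_0=\dot\Phi_0$. Extend $\Phi_t-\Psi_t$ to a $C^2$ curve on $[0,\infty)$, and apply the lemma to obtain functions $g_b$.

Let $\chi$ be a smooth, real, even cutoff that equals one on $[-2,2]$ and vanishes outside $[-3,3]$. For $0<T\le\min\{1,t_0\}$, set $\tilde g_b(s)=\chi(s/T)g_b(s)$.

Near zero, $g_b=O(s^2)$, $g_b'=O(s)$ and $g_b''=O(1)$. Hence $\tilde g_b'$ is Lipschitz with a constant independent of $T$, and

$$
\|\tilde g_b\|_{L^1}+\|\tilde g_b''\|_{L^1}=O(T).
$$

The function

$$
k_b(\omega)=\frac1{2\pi}\int\tilde g_b(s)e^{i\omega s}ds
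$$

is real. Two integrations by parts give $|k_b(\omega)|\le cT/(1+\omega^2)$, with $c$ independent of $T$. Fourier inversion gives $\int k_b\,d\omega=\tilde g_b(0)=0$.

Replace the weight of $\omega$ on branch $b$ by

$$
\frac1{2B}\,\frac{\alpha}{\pi(\alpha^2+\omega^2)}+k_b(\omega).
$$

For small $T$ this is nonnegative, and its total mass is unchanged. We therefore obtain an HE, with dynamics

$$
\Psi_t+\sum_b\tilde g_b(t\operatorname{ad}_{Z_b}).
$$

For $t\le T$, the spectrum of $t\operatorname{ad}_{Z_b}$ lies in $[-2T,2T]$, where $\tilde g_b=g_b$. The dynamics thus equals $\Phi_t$ on $[0,T]$.

**Interior points.** The linear span of $\mathcal K_d$ contains every $\operatorname{ad}_P^2$, and hence every $\mathcal S_{PQ}$. The triple $(X_1,X_2,X_3)=(P-Q,-P,Q)$ sums to zero and gives

$$
\sum_a\psi(\operatorname{ad}_{X_a})=2\operatorname{ad}_P^2+2\operatorname{ad}_Q^2-\frac{4\ln2}{\pi}\mathcal A_{PQ}.
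$$

So $\mathcal K_d$ spans $\mathcal V_d$ and has nonempty interior.

The cone is invariant under unitary changes of basis. Its interior is convex, so the Haar average of an interior point is interior. By Schur's lemma, this average is a scalar on traceless matrices. The scalar is negative, because $\operatorname{Tr}$ is nonpositive on the cone and therefore negative on its interior. Rescaling gives every depolarizing generator. The qubit statement follows from the description of $\mathcal K_2$ in Section 4. ∎

### Classification of semigroups (Theorem 5)

**Proof of (a).** First suppose that $e^{tL}$ is attainable on $[0,\infty)$. Let $\Pi_H$ be the Hilbert–Schmidt orthogonal projector onto the matrices commuting with $H$. Dominated convergence gives

$$
\Pi:=\lim_{T\to\infty}\frac1T\int_0^Te^{tL}dt=\mathbb E\,\Pi_H .
$$

The semigroup property gives $e^{sL}\Pi=\Pi$, and hence $\Pi^2=\Pi$. For every matrix $Y$,

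$$
\langle Y,\Pi Y\rangle=\mathbb E\|\Pi_HY\|_2^2 .
$$

If $Y\in\ker\Pi$, this forces $\Pi_HY=0$ almost surely. If $Y\in\operatorname{ran}\Pi$, it forces $\Pi_HY=Y$ almost surely. Using finite bases of these two spaces, we conclude that $\Pi_H=\Pi$ almost surely.

Fix one $H'$ with $\Pi_{H'}=\Pi$, and an orthonormal eigenbasis of $H'$. The projectors onto these basis vectors commute with $H'$, and hence with almost every $H$. Almost every $H$ is therefore diagonal in this basis, and $L$ is pure dephasing.

Now suppose only that $e^{tL}$ is attainable on arbitrarily long windows. In each simulating HE, consider $E_j-E_k$ with $j,k$ independent and uniform. Its characteristic function equals $d^{-2}\operatorname{Tr}e^{|t|L}$ on a fixed neighbourhood of zero. The truncation inequality for characteristic functions makes these laws tight.

For traceless $H$ we have $\|H\|\le\max_{j,k}|E_j-E_k|$, so the ensembles are tight as well. A weak limit point reproduces $e^{tL}$ for all $t\ge0$. The first part then shows that $L$ is pure dephasing.

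**Proof of (b).** Attainability on a window implies Eq. (5). For every diagonal matrix $D$,

$$
0=-\operatorname{Re}\langle D,LD\rangle=\sum_a\big\langle D,|\operatorname{ad}_{X_a}|D\big\rangle .
$$

Each term is nonnegative, so $[X_a,D]=0$, and every $X_a$ is diagonal. The equation $LD=0$ then makes $H_0$ diagonal too. In this situation, Eq. (5) is exactly Eq. (6).

Conversely, assume Eq. (6). Take independent totally skewed 1-stable variables $\xi_a$ with $\mathbb Ee^{-is\xi_a}=e^{-\psi(s)}$ [12], and set $H=H_0+\sum_a\xi_aX_a$. All these matrices commute, so

$$
\mathcal E_t=\exp\Big[-it\operatorname{ad}_{H_0}-\sum_a\psi(t\operatorname{ad}_{X_a})\Big]=e^{tL}.
$$

The last equality uses Eq. (4) and $\sum_aX_a=0$.

**Proof of (c).** The triangle inequalities $\gamma_i\le S$ are necessary by Eq. (6). The $\varepsilon_j$ can change the three frequencies arbitrarily at fixed $\Omega$, so it remains to find the range of $\Omega$.

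Put $y_a=(x_{a2}-x_{a3},\,x_{a3}-x_{a1},\,x_{a1}-x_{a2})$. These are arbitrary vectors with zero coordinate sum, subject to

$$
\sum_ay_a=0,\qquad\sum_a|y_{ai}|=\gamma_i .
$$

In terms of $F(y)=\sum_iy_i\ln|y_i|$, we have $\Omega=-\frac2\pi\sum_aF(y_a)$. Sign reversal and convexity of $\mathcal K_3$ show that the possible values of $\Omega$ form a symmetric interval. We therefore maximize $\sum_aF(y_a)$.

For $u,w\ge0$,

$$
F(u+w,-u,-w)=(u+w)\ln(u+w)-u\ln u-w\ln w .
$$

This is $u+w$ times a binary entropy. It is nonnegative, concave and homogeneous, and hence superadditive. Two operations preserve the constraints without decreasing $\sum_aF(y_a)$.

1. Up to a permutation, a vector with two positive coordinates is $(-u-w,u,w)$, and it has $F\le0$. Replace it by $(-u,u,0)$ and $(-w,0,w)$, which both have $F=0$.
2. For each $i$, add together all vectors whose only positive coordinate is $i$.

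At most three vectors remain. Write the $j$th coordinate of the $i$th vector as $-u_{ij}$ for $j\ne i$, where $u_{ij}\ge0$. The constraints and the objective become

$$
\sum_{j\ne i}u_{ij}=\sum_{j\ne i}u_{ji}=\frac{\gamma_i}{2},\qquad
\sum F=\sum_i\frac{\gamma_i}{2}\ln\frac{\gamma_i}{2}-\sum_{i\ne j}u_{ij}\ln u_{ij}.
$$

Both are invariant under transposition of $u$, and the objective is concave. A symmetric $u$ is therefore optimal.

The only symmetric solution is $u_{ij}=(S-\gamma_k)/2$ for $\{i,j,k\}=\{1,2,3\}$. It is nonnegative exactly when the triangle inequalities hold. Substituting it, the terms in $\ln2$ cancel, and multiplication by $2/\pi$ gives Eq. (7). ∎
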